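\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\DeclareMathOperator{\lis}{lis}
\DeclareMathOperator{\lds}{lds}
\DeclareMathOperator{\PP}{PP}
\newcommand{\detv}{\operatorname{det}_v}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cl}[1]{\overline{#1}}

\begin{document}

\title{Strictly increasing and decreasing chains in moon polyominoes and a determinantal formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bloom and Saracino proved that, for 01-fillings of a moon polyomino with at most one 1 per column, the joint distribution of the lengths of the longest strict northeast and southeast chains depends only on the multiset of row lengths. We compute this distribution. Its generating function is a single determinant, formed from the column heights and two explicit 01-matrices. The formula extends to arbitrary column sums, with southeast chains then allowed to move straight down, and to separate bounds in each maximal rectangle. It yields two-sided versions of the Gessel--Tracy--Widom determinant and of Regev's asymptotic formula for words. The main tool is a basis of the symmetric functions whose images in the algebra of K-Knuth classes detect both chain lengths.
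\end{abstract}

\section{Introduction}\label{sec:intro}

This paper began with the question of whether the numbers in a theorem of Bloom and Saracino (\cite{BS}, Theorem 1.1) can be evaluated. Their theorem says that certain numbers of fillings agree, but not what the common value is. After the necessary definitions we state a formula for that value, and we prove it in Section~\ref{sec:formula}.

A \emph{polyomino} is a finite set of boxes of the square grid. It is a \emph{moon polyomino} if each of its rows and columns is an unbroken run of boxes and, of any two columns, one meets every row that the other meets. A \emph{01-filling} puts a 0 or a 1 in each box. A \emph{chain} is a sequence of 1's that all lie in some rectangle contained in the polyomino. It is a \emph{ne chain} if each step goes strictly up and strictly right, and a \emph{se chain} if each step goes strictly down and strictly right. Following Rubey \cite{Rubey}, we call it a \emph{sE chain} if each step goes strictly down and weakly right. When no column contains two 1's, se chains and sE chains are the same thing.

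As in \cite{GP}, let $N(M;n;ne=u,se=v)$ count the 01-fillings of $M$ that have $n$ 1's, no two in the same column, and whose longest ne and se chains have $u$ and $v$ entries. The following result was conjectured by Guo and Poznanovi\'c.

\begin{thm}[Bloom and Saracino \cite{BS}]\label{thm:BS}
If two moon polyominoes have the same multiset of row lengths, or equivalently of column heights, then they have the same value of $N(M;n;ne=u,se=v)$ for all positive integers $n,u,v$.
\end{thm}

It is convenient to replace the two equalities by upper bounds. Let $N_{u,v}(M;n)$ be the sum of $N(M;n;ne=u',se=v')$ over $1\le u'\le u$ and $1\le v'\le v$, so that
\begin{multline}\label{eq:difference}
N(M;n;ne=u,se=v)\\
=N_{u,v}(M;n)-N_{u-1,v}(M;n)-N_{u,v-1}(M;n)+N_{u-1,v-1}(M;n).
\end{multline}
Number the columns of $M$ so that their heights are $d_1\ge d_2\ge\cdots\ge d_r$. The \emph{weight} of a filling is the monomial in which the exponent of $x_j$ is the number of 1's in column $j$. Let $Z_{u,v}(M)$ be the total weight of \emph{all} 01-fillings of $M$ with no ne chain longer than $u$ and no sE chain longer than $v$. Then $N_{u,v}(M;n)$ is the sum of the coefficients of the squarefree monomials of degree $n$ in $Z_{u,v}(M)$.

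For positive integers $u,v$ we define two 01-matrices $A$ and $B$, with rows and columns indexed by $-v,\ldots,u-1$, by
\begin{align*}
A_{pq}=1&\iff p=q+1\ \text{ or }\ p=q\ge0,\\
B_{pq}=1&\iff q-p\in\{0,1\}\ \text{ or }\ p\le q\le 0.
\end{align*}
For example, when $u=3$ and $v=2$ we have
$$A=\begin{pmatrix}0&0&0&0&0\\1&0&0&0&0\\0&1&1&0&0\\0&0&1&1&0\\0&0&0&1&1\end{pmatrix},
\qquad
B=\begin{pmatrix}1&1&1&0&0\\0&1&1&0&0\\0&0&1&1&0\\0&0&0&1&1\\0&0&0&0&1\end{pmatrix}.$$
We write $\detv X$ for the determinant of the upper left $v\times v$ block of a matrix $X$. Our main result is

\begin{thm}\label{thm:main}
For every moon polyomino $M$ with column heights $d_1\ge\cdots\ge d_r$ and all positive integers $u,v$,
$$Z_{u,v}(M)=\detv\Big(B^{d_r}(I+x_rA)\,B^{d_{r-1}-d_r}(I+x_{r-1}A)\cdots B^{d_1-d_2}(I+x_1A)\Big).$$
\end{thm}

The right side involves $M$ only through its column heights, so Theorem~\ref{thm:BS} follows at once. Our proof does not use that theorem. For the fillings that it concerns, one variable for each distinct height is enough.

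\begin{thm}\label{thm:exp}
Let $M$ be a moon polyomino whose distinct column heights are $m_1>\cdots>m_k$, with $r_i$ columns of height $m_i$. Define numbers $W(n_1,\ldots,n_k)$ by
$$\sum_{n_1,\ldots,n_k\ge0}W(n_1,\ldots,n_k)\prod_{i=1}^k\frac{t_i^{n_i}}{n_i!}
=\detv\Big(B^{m_k}e^{t_kA}\,B^{m_{k-1}-m_k}e^{t_{k-1}A}\cdots B^{m_1-m_2}e^{t_1A}\Big).$$
Choose $n_i$ columns of height $m_i$ for each $i$. Then $W(n_1,\ldots,n_k)$ is the number of fillings of $M$ with one 1 in each chosen column, no other 1's, no ne chain longer than $u$, and no se chain longer than $v$. Consequently
$$N_{u,v}(M;n)=\sum_{n_1+\cdots+n_k=n}\binom{r_1}{n_1}\cdots\binom{r_k}{n_k}\,W(n_1,\ldots,n_k).$$
\end{thm}

These formulas also give asymptotics with exact constants. Let
$$\PP(a,b,c)=\prod_{i=1}^a\prod_{j=1}^b\frac{i+j+c-1}{i+j-1}$$
be MacMahon's number of plane partitions in an $a\times b\times c$ box. Reflecting $M$ interchanges ne and se chains, so in studying $W$ we may assume $u\ge v$.

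\begin{thm}\label{thm:asymp}
Fix $u\ge v$ and $m_1>\cdots>m_k$, and set $m_{k+1}=v$. Suppose that $m_i-m_{i+1}\ge u-v$ for $1\le i\le k$. Then, as $n_1,\ldots,n_k$ all tend to infinity,
$$W(n_1,\ldots,n_k)\sim\prod_{i=1}^k c_{u,v}\,\PP(u,v,m_i-m_{i+1}-u+v)\Big(\frac{n_i}{v}\Big)^{v(u-v)}v^{n_i},$$
where $c_{u,v}=\prod_{j=0}^{v-1}j!/(u-v+j)!$.
\end{thm}

We now indicate what stands in the way of such a formula and how we get around it. The difficulty is already present for a rectangle, where a filling with one 1 in each column is a word $w$. The two chain lengths are then $\lis(w)$ and $\lds(w)$, the greatest lengths of strictly increasing and strictly decreasing subsequences of $w$. The usual route to a determinant is to sort words by the shape of an insertion tableau, write the number of words of each shape as a product of minors, and apply the Cauchy--Binet formula. The RSK shape leads to minors, but it records a weakly increasing length in place of $\lis$. The Hecke shape records both $\lis$ and $\lds$ \cite{TY}, but it leads to numbers of increasing tableaux, and these are not the corresponding minors of any one matrix. For instance, with three letters the numbers of increasing tableaux of shapes $\emptyset,(1),(2),(1,1),(2,1),(2,2)$ are $1,3,3,3,5,1$, whereas the Pl\"ucker relation would require the last number to be $3\cdot5-3\cdot 3=6$.

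We therefore do not assign a shape to each word. Instead we assign to each shape $\lambda$ an integer combination of K-Knuth classes of words, namely the image of a symmetric function $\sigma_\lambda$ that is defined as a minor. Every class that survives in this combination has $\lis$ equal to the width of $\lambda$ and $\lds$ equal to its height. Bounding the chains thus becomes a coordinate projection in the basis $\{\sigma_\lambda\}$, and we can apply it repeatedly as we build a moon polyomino one column at a time.

In Section~\ref{sec:tools} we map symmetric functions to combinations of K-Knuth classes. In Section~\ref{sec:operators} we define $\sigma_\lambda$ and show that adding a column and deleting a row are governed by $A$ and $B$. Section~\ref{sec:support} establishes the property of $\sigma_\lambda$ just described. In Section~\ref{sec:formula} we combine these results to prove a version of Theorem~\ref{thm:main} in which every maximal rectangle has its own bounds (Theorem~\ref{thm:local}). We then deduce Theorems~\ref{thm:exp} and \ref{thm:asymp}, and show that two natural extensions are false.

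We end the introduction with a brief account of earlier work. Chen, Deng, Du, Stanley and Yan \cite{CDDSY} proved that the crossing and nesting numbers of matchings and set partitions have a symmetric joint distribution, and Krattenthaler \cite{Kra} recast this in terms of fillings of Ferrers boards. For ne chains alone in unrestricted 01-fillings, dependence on the column heights only is due to Jonsson \cite{Jon} and Jonsson and Welker \cite{JW} for stack polyominoes, and to Rubey \cite{Rubey} for moon polyominoes. De Mier \cite{dM} showed that this fails for ne and se chains taken jointly. With at most one 1 per column, joint results were obtained by Chen, Guo and Pang \cite{CGP} for triangular shapes, by Guo and Poznanovi\'c \cite{GP} for stack polyominoes, and by Bloom and Saracino \cite{BS} for moon polyominoes. Guo and Li \cite{GL} later encoded these fillings of stack polyominoes by Hecke growth diagrams.

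Determinantal formulas have been known in more special situations. For a single bound, Gessel \cite{Ges} found a Toeplitz determinant for permutations, Tracy and Widom \cite{TW} derived from his identity the analogue for words, and Regev \cite{Reg} found the asymptotics for words. For two bounds, a determinant for matchings appears in \cite{CDDSY}, where no two 1's share a row or column. For words with two bounds, Thomas and Yong \cite{TY} give a sum over shapes of products of tableau counts, and point out the lack of convenient formulas for these counts. The Cauchy identity of Lascoux and Naruse \cite{LN} for Grothendieck polynomials is a related sum over the shapes in a rectangle, but one side of that rectangle is the number of variables, so only one bound is in force. Our method comes from the noncommutative Schur functions of Fomin and Greene \cite{FG}, and the $\sigma_\lambda$ are a special case of the multiparameter Schur functions of Olshanski, Regev and Vershik \cite{ORV}. Unlike the proofs in \cite{GP,BS}, ours is not bijective.

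\section{K-theoretic tools}\label{sec:tools}

\subsection{K-Knuth equivalence}

\begin{definition}
\emph{K-Knuth equivalence} \cite{BuSa} is the equivalence relation on words generated by the following replacements of consecutive letters:
$$bca\leftrightarrow bac\quad\text{and}\quad acb\leftrightarrow cab\quad(a<b<c),\qquad a\leftrightarrow aa,\qquad aba\leftrightarrow bab.$$
We denote the class of a word $w$ by $\cl w$.
\end{definition}

For an integer interval $J$, let $w|_J$ be the subword of $w$ formed by the letters in $J$. We use only two properties of K-Knuth equivalence, both of which are also used in \cite{BS}.

\begin{fact}[\cite{BuSa}, Lemma 5.5]\label{fact:restrict}
For every integer interval $J$, the class of $w|_J$ depends only on the class of $w$.
\end{fact}

\begin{fact}[\cite{Gaetz}, Proposition 37]\label{fact:lis}
The numbers $\lis(w)$ and $\lds(w)$ depend only on the class of $w$.
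\end{fact}

\begin{definition}
Let $J$ be a finite integer interval, possibly empty. We denote by $\cK_J$ the ring with $\bbZ$-basis the classes of words with letters in $J$, multiplied by concatenation. The \emph{support} of an element of $\cK_J$ is the set of classes that have nonzero coefficient in it. For a subinterval $J'\subseteq J$ we define $\pi_{J'}:\cK_J\to\cK_{J'}$ by $\pi_{J'}(\cl w)=\cl{w|_{J'}}$.
\end{definition}

By Fact~\ref{fact:restrict}, $\pi_{J'}$ is a well-defined ring homomorphism. Note that $\cK_\emptyset=\bbZ$ and that $\pi_\emptyset$ sends every class to 1. Throughout, maps are applied to polynomials and power series one coefficient at a time.

\subsection{Symmetric functions}

Let $\Lambda$ be the ring of symmetric functions over $\bbZ$ in $y_1,y_2,\ldots$. We write $e_k,h_k,s_\lambda$ for the elementary, complete and Schur functions, with $e_k=h_k=0$ for $k<0$, and we set $E(x)=\sum_k e_kx^k$. The conjugate of a partition $\lambda$ is $\lambda'$, so $\lambda$ has $\lambda'_1$ parts. For $g\in\Lambda$, $g(1^m)$ is the value of $g$ when $m$ variables are 1 and the rest are 0.

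\begin{fact}[\cite{Mac}, Sections I.2 and I.3]\label{fact:sym}
The ring $\Lambda$ is the polynomial ring in $e_1,e_2,\ldots$, and $\sum_kh_kx^k=E(-x)^{-1}$. The $s_\lambda$ form a basis of $\Lambda$, and
$$s_\lambda=\det[h_{\lambda_i-i+j}]=\det[e_{\lambda'_i-i+j}],$$
where the first determinant has any size at least $\lambda'_1$ and the second any size at least $\lambda_1$. If $\lambda'_1\le v$ then
$$s_\lambda(y_1,\ldots,y_v)=\det\big[y_j^{\lambda_i+v-i}\big]_{i,j=1}^v\Big/\prod_{i<j}(y_i-y_j).$$
The $s_\lambda$ with $\lambda'_1>v$ span the kernel of $g\mapsto g(y_1,\ldots,y_v)$.
\end{fact}

For $J=[a,c]$ set
$$E_J(x)=(1+x\,\cl c)(1+x\,\cl{c-1})\cdots(1+x\,\cl a),$$
and set $E_\emptyset(x)=1$. The coefficient of $x^k$ in $E_J(x)$ is the sum of $\cl w$ over the strictly decreasing words $w$ of length $k$ with letters in $J$. The next lemma is a case of the commutation theorem of Fomin and Greene \cite{FG}. We include a version of their argument.

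\begin{lemma}\label{lem:commute}
For every $J$ we have $E_J(x)E_J(y)=E_J(y)E_J(x)$.
\end{lemma}

\begin{proof}
We use induction on $|J|$, the case $|J|\le1$ being clear. Let $J=[a,c]$ with $a<c$, and put
$$\alpha(x)=1+x\,\cl a,\qquad\beta(x)=E_{[a+1,c-1]}(x),\qquad\gamma(x)=1+x\,\cl c,\qquad\kappa=\cl{ac}-\cl{ca}.$$
The first two K-Knuth moves say that $\cl b\,\kappa=\kappa\,\cl b=0$ for $a<b<c$, so $\beta(x)\kappa\beta(y)=\kappa$. Since $E_J(x)=\gamma(x)\beta(x)\alpha(x)$ and $\alpha(x)\gamma(y)=\gamma(y)\alpha(x)+xy\kappa$, we get
$$E_J(x)E_J(y)=\gamma(x)\beta(x)\gamma(y)\,\alpha(x)\beta(y)\alpha(y)+xy\,\gamma(x)\kappa\,\alpha(y).$$
In $\cK_J[[x,y]]$ the first summand equals
$$\big[\gamma(x)\beta(x)\gamma(y)\beta(y)\big]\,\big[\beta(x)\beta(y)\big]^{-1}\,\big[\beta(x)\alpha(x)\beta(y)\alpha(y)\big],$$
and each bracket is symmetric in $x$ and $y$ by induction. The second summand is symmetric because the last two moves give
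\[\cl c\,\kappa=\cl{cac}-\cl{cca}=\cl{aca}-\cl{caa}=\kappa\,\cl a.\qedhere\]
\end{proof}

\begin{definition}
Let $\rho_J:\Lambda\to\cK_J$ be the ring homomorphism with $\rho_J(E(x))=E_J(x)$, which exists by Lemma~\ref{lem:commute}. Let $\tau:\Lambda\to\Lambda$ be the ring homomorphism $g(y_1,y_2,\ldots)\mapsto g(1,y_1,y_2,\ldots)$. For $k\ge1$ set
$$\tilde h_k=\sum_{i=1}^k(-1)^{k-i}\binom{k-1}{i-1}h_i.$$
\end{definition}

\begin{lemma}\label{lem:rho}
Let $J'\subseteq J$ be intervals.
\begin{enumerate}
\item[(a)] We have $\pi_{J'}\circ\rho_J=\rho_{J'}\circ\tau^{|J|-|J'|}$. In particular, $\pi_\emptyset(\rho_J(g))=g(1^{|J|})$.
\item[(b)] The element $\rho_J(h_k)$ is the sum of $\cl w$ over the weakly increasing words $w$ of length $k$ with letters in $J$.
\item[(c)] The element $\rho_J(\tilde h_k)$ is the corresponding sum over strictly increasing words.
\end{enumerate}
\end{lemma}

\begin{proof}
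Since $\tau E(x)=(1+x)E(x)$, both homomorphisms in (a) send $E(x)$ to $(1+x)^{|J|-|J'|}E_{J'}(x)$. The second assertion of (a) follows because $\rho_\emptyset$ takes the constant term. For (b), observe that if $J=[a,c]$ then
$$E_J(-x)^{-1}=(1-x\,\cl a)^{-1}\cdots(1-x\,\cl c)^{-1}.$$
Finally, let $T_i$ be the sum over the strictly increasing words of length $i$. Each such word arises from exactly $\binom{k-1}{i-1}$ weakly increasing words of length $k$ by means of the move $aa\to a$. Hence $\rho_J(h_k)=\sum_{i=1}^k\binom{k-1}{i-1}T_i$ for $k\ge1$, and binomial inversion gives (c).
\end{proof}

\section{Adding columns and deleting rows}\label{sec:operators}

To motivate this section, take $J=[1,2]$. Then
$$\rho_J(s_{(2,1)})=\rho_J(e_2e_1-e_3)=\cl{211}+\cl{212}=\cl{21}+\cl{212}.$$
The two classes have different values of $\lis$, so Schur functions are not suited to our problem. On the other hand, $\rho_J(s_{(2,1)}-s_{(1,1)})=\cl{212}$. We now make such a correction for every shape.

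\subsection{The functions $\sigma_\lambda$}

For a Laurent polynomial $f=\sum_pc_pz^p$, or a series of this form with finitely many positive powers, set $\langle f\rangle_j=\sum_pc_ph_{p+j}$. Define
$$\Phi(f_1,\ldots,f_\ell)=\det\big[\langle f_i\rangle_j\big]_{i,j=1}^\ell.$$
This is multilinear and alternating, and $\Phi(z^{\lambda_1-1},\ldots,z^{\lambda_\ell-\ell})=s_\lambda$ for $\ell\ge\lambda'_1$.

\begin{definition}
Let $\phi_p=z^p$ for $p\le0$ and $\phi_p=(z-1)^p$ for $p\ge0$. For a partition $\lambda$ and any $\ell\ge\lambda'_1$, set
$$\sigma_\lambda=\Phi(\phi_{\lambda_1-1},\ldots,\phi_{\lambda_\ell-\ell}).$$
\end{definition}

The choice of $\ell$ does not matter, since if $\lambda_\ell=0$ then the last row of the determinant is $(0,\ldots,0,1)$. For example,
$$\sigma_\emptyset=1,\qquad\sigma_{(k)}=\langle(z-1)^{k-1}\rangle_1=\tilde h_k,\qquad\sigma_{(2,1)}=\Phi(z-1,z^{-1})=s_{(2,1)}-s_{(1,1)}.$$
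These are the functions of \cite{ORV} whose parameters equal 1 for positive indices and 0 otherwise. We prove the properties that we need directly.

\begin{lemma}\label{lem:triangular}
The difference $\sigma_\lambda-s_\lambda$ is an integer combination of functions $s_\mu$ with $|\mu|<|\lambda|$, $\mu_1\le\lambda_1$ and $\mu'_1=\lambda'_1$.
\end{lemma}

\begin{proof}
We may assume that $\lambda\neq\emptyset$, and we take $\ell=\lambda'_1$. Each $\phi_{\lambda_i-i}$ is $z^{\lambda_i-i}$ plus lower powers, and all the exponents that occur lie between $1-\ell$ and $\lambda_1-1$. Expand by multilinearity. Each nonzero term is a multiple of $\Phi(z^{p_1},\ldots,z^{p_\ell})$ for some $\lambda_1-1\ge p_1>\cdots>p_\ell\ge1-\ell$. This is $s_\mu$ with $\mu_i=p_i+i$, so $\mu_1\le\lambda_1$ and $\mu_\ell\ge1$. The leading powers contribute $s_\lambda$, and every other choice gives a smaller $|\mu|$.
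\end{proof}

It follows that, for each $\ell$, the $\sigma_\lambda$ with exactly $\ell$ parts form a basis for the span of the $s_\lambda$ with exactly $\ell$ parts. Thus the $\sigma_\lambda$ form a basis of $\Lambda$, and the coefficient of $\sigma_\emptyset$ in any $g$ is the constant term of $g$.

\begin{definition}
For $u,v\ge0$, let $\Pi_{u,v}:\Lambda\to\Lambda$ be the linear map that fixes $\sigma_\lambda$ if $\lambda_1\le u$ and $\lambda'_1\le v$, and sends it to 0 otherwise. Let $\Lambda_{u,v}$ be its image.
\end{definition}

For the rest of this section fix $u,v\ge1$. The space $L=z^{-v}\bbZ[z]$ has basis $\{\phi_p:p\ge-v\}$. Let $V$ be the span of $\phi_{-v},\ldots,\phi_{u-1}$, and let $\theta:L\to V$ be the projection that kills $\phi_p$ for $p\ge u$. The map $\lambda\mapsto\{\lambda_i-i:1\le i\le v\}$ is a bijection from the partitions with at most $v$ parts to the $v$-subsets of $\{-v,-v+1,\ldots\}$. Moreover, $\lambda_1\le u$ exactly when every element of the subset is less than $u$. Therefore $\Phi$ identifies the exterior power $\bigwedge^vV$ with $\Lambda_{u,v}$. Checking on basis elements, we also obtain
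\begin{equation}\label{eq:theta}
\Pi_{u,v}\,\Phi(f_1,\ldots,f_v)=\Phi(\theta f_1,\ldots,\theta f_v)\qquad(f_1,\ldots,f_v\in L).
\end{equation}

\begin{notation}
A matrix $X$ indexed by $-v,\ldots,u-1$ acts on $V$ by $X\phi_q=\sum_pX_{pq}\phi_p$. We write $X^\wedge$ for the induced operator on $\Lambda_{u,v}$, so that
$$X^\wedge\,\Phi(f_1,\ldots,f_v)=\Phi(Xf_1,\ldots,Xf_v).$$
Scalars are extended as the entries of $X$ require.
\end{notation}

Clearly $(XY)^\wedge=X^\wedge Y^\wedge$. Since $1=\Phi(\phi_{-1},\ldots,\phi_{-v})$, we have
\begin{equation}\label{eq:minor}
\text{the constant term of }X^\wedge(1)\text{ is }\detv X.
\end{equation}

\subsection{Adding a column}

\begin{thm}\label{thm:column}
For all $g\in\Lambda_{u,v}$ we have $\Pi_{u,v}(E(x)g)=(I+xA)^\wedge g$.
\end{thm}

\begin{proof}
By Fact~\ref{fact:sym} and multilinearity, for $f_1,\ldots,f_v\in L$ we have
$$\Phi(f_1,\ldots,f_v)(y_1,\ldots,y_v)=\det\big[y_j^vf_i(y_j)\big]\Big/\prod_{i<j}(y_i-y_j).$$
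In $v$ variables $E(x)$ is $\prod_j(1+xy_j)$. Hence
$$E(x)\,\Phi(f_1,\ldots,f_v)-\Phi\big((1+xz)f_1,\ldots,(1+xz)f_v\big)$$
vanishes in $v$ variables. Its coefficients are therefore combinations of $s_\mu$ with $\mu'_1>v$, and $\Pi_{u,v}$ kills these by the remarks after Lemma~\ref{lem:triangular}. By \eqref{eq:theta}, it remains to check that $\theta(z\phi_q)=A\phi_q$ for $-v\le q<u$. This holds because $z\phi_q=\phi_{q+1}$ for $q<0$ and $z\phi_q=\phi_{q+1}+\phi_q$ for $q\ge0$.
\end{proof}

\subsection{Deleting a row}

\begin{thm}\label{thm:row}
For all $g\in\Lambda_{u,v}$ we have $\tau g=B^\wedge g$.
\end{thm}

\begin{proof}
Since $\tau h_k=h_k+h_{k-1}+\cdots$, we have $\tau\langle f\rangle_j=\langle\omega f\rangle_j$, where $\omega=1+z^{-1}+z^{-2}+\cdots$. Note that $\omega(z-1)=z$. Thus for $q\ge1$ we have $\omega\phi_q=z\phi_{q-1}=\phi_q+\phi_{q-1}$, and for $q\le0$ we have $\omega\phi_q=\sum_{p\le q}\phi_p$. The terms with $p<-v$ contribute nothing to $\langle\cdot\rangle_j$ when $j\le v$. So $\tau\langle f\rangle_j=\langle Bf\rangle_j$ for all $f\in V$ and $j\le v$, and the result follows on taking determinants.
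\end{proof}

\section{$\rho_J(\sigma_\lambda)$ has $\lis=\lambda_1$ and $\lds=\lambda'_1$}\label{sec:support}

In this section we connect the projections $\Pi_{u,v}$ with subsequences of words. By Fact~\ref{fact:lis} we may speak of $\lis$ and $\lds$ of a class.

\begin{thm}\label{thm:support}
Every class in the support of $\rho_J(\sigma_\lambda)$ has $\lis=\lambda_1$ and $\lds=\lambda'_1$. Consequently, for any $g\in\Lambda$, the element $\rho_J(\Pi_{u,v}g)$ is obtained from $\rho_J(g)$ by discarding the classes with $\lis>u$ or $\lds>v$.
\end{thm}

The case $\lambda=\emptyset$ is trivial, so assume $\lambda\ne\emptyset$. We prove the four inequalities separately. For each of them we write $\rho_J(\sigma_\lambda)$ as a combination of words that satisfy that one inequality. The classes form a basis of $\cK_J$, so a class in the support must occur in every such expression.

\begin{lemma}\label{lem:upper}
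Every class in the support of $\rho_J(\sigma_\lambda)$ has $\lis\le\lambda_1$ and $\lds\le\lambda'_1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:triangular} and Fact~\ref{fact:sym}, $\sigma_\lambda$ is a combination of products of $\lambda_1$ factors of the form $e_k$. So $\rho_J(\sigma_\lambda)$ is a combination of concatenations of $\lambda_1$ strictly decreasing words. A strictly increasing subsequence uses at most one letter from each of these words.

In the same way, $\sigma_\lambda$ is a combination of products of $\lambda'_1$ factors of the form $h_k$. By Lemma~\ref{lem:rho}(b), $\rho_J(\sigma_\lambda)$ is then a combination of concatenations of $\lambda'_1$ weakly increasing words. A strictly decreasing subsequence uses at most one letter from each of them.
\end{proof}

\begin{lemma}\label{lem:lower}
Every class in the support of $\rho_J(\sigma_\lambda)$ has $\lis\ge\lambda_1$ and $\lds\ge\lambda'_1$.
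\end{lemma}

\begin{proof}
The $j$th entry in the first row of the determinant defining $\sigma_\lambda$ is
$$\big\langle(z-1)^{\lambda_1-1}\big\rangle_j=\big\langle z^{j-1}(z-1)^{\lambda_1-1}\big\rangle_1=\sum_{i=0}^{j-1}\binom{j-1}{i}\tilde h_{\lambda_1+i}.$$
Thus $\sigma_\lambda$ lies in the ideal generated by the $\tilde h_k$ with $k\ge\lambda_1$. By Lemma~\ref{lem:rho}(c), $\rho_J(\sigma_\lambda)$ is a combination of words that contain $\lambda_1$ consecutive letters in strictly increasing order.

Next, every $s_\mu$ that occurs in $\sigma_\lambda$ has $\mu'_1=\lambda'_1$. Expanding $\det[e_{\mu'_i-i+j}]$ along its first row shows that $s_\mu$ lies in the ideal generated by the $e_k$ with $k\ge\lambda'_1$. So $\rho_J(\sigma_\lambda)$ is also a combination of words that contain $\lambda'_1$ consecutive letters in strictly decreasing order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
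Lemmas~\ref{lem:upper} and \ref{lem:lower} give the first assertion. The second follows by expanding $g$ in the basis $\{\sigma_\lambda\}$.
\end{proof}

\section{The determinantal formula}\label{sec:formula}

\subsection{Arbitrary column sums}

We first choose a good order in which to build a moon polyomino.

\begin{lemma}\label{lem:order}
The columns of a moon polyomino can be listed as $C_1,\ldots,C_r$ so that their heights weakly decrease and, for each $j$, the columns $C_1,\ldots,C_j$ occupy consecutive positions.
\end{lemma}

\begin{proof}
Of the leftmost and rightmost columns, let $C$ be one all of whose rows meet the other. Since rows are unbroken, these rows meet every column, so $C$ has minimal height. Call it $C_r$, delete it, and apply induction to the remaining moon polyomino.
\end{proof}

Fix such a list for $M$, and number the rows from bottom to top. Let $J_j$ be the interval of rows that meet $C_j$, so that $J_1\supseteq\cdots\supseteq J_r$ and $|J_j|=d_j$. Let $R_j\subseteq M$ be the rectangle formed by the boxes of $C_1,\ldots,C_j$ in the rows $J_j$. Any rectangle in $M$ is contained in $R_j$, where $j$ is the largest index of a column that it meets. In particular, every maximal rectangle is one of the $R_j$. The following theorem therefore determines the joint distribution of the chain lengths in all the maximal rectangles.

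\begin{thm}\label{thm:local}
Let $u,v\ge1$, and let $0\le u_j\le u$ and $0\le v_j\le v$ for $1\le j\le r$. Let $P_j$ be the diagonal matrix whose entry in position $p$ is an indeterminate $\xi$ for $p<-v_j$, is $1$ for $-v_j\le p<u_j$, and is $0$ for $p\ge u_j$. Consider the 01-fillings of $M$ in which, for each $j$, the rectangle $R_j$ has no ne chain longer than $u_j$ and no sE chain longer than $v_j$. Their total weight is the coefficient of $\xi^{\sum_j(v-v_j)}$ in
$$\detv\Big(B^{d_r}P_r(I+x_rA)\,B^{d_{r-1}-d_r}P_{r-1}(I+x_{r-1}A)\cdots B^{d_1-d_2}P_1(I+x_1A)\Big).$$
\end{thm}

\begin{proof}
Given a filling of $C_1,\ldots,C_j$, let $w^{(j)}$ be the word of row numbers of the 1's in $R_j$, read column by column from left to right and from top to bottom within each column. The ne chains in $R_j$ correspond to the strictly increasing subsequences of $w^{(j)}$, and the sE chains to the strictly decreasing ones. Let $X_j\in\cK_{J_j}[x_1,\ldots,x_j]$ be the sum of the weight times $\cl{w^{(j)}}$, taken over the fillings of $C_1,\ldots,C_j$ that obey the bounds in $R_1,\ldots,R_j$. Put $J_0=J_1$, $d_0=d_1$ and $X_0=1$, and let $w^{(0)}$ be the empty word.

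Define $g_0=1$ and
$$g_j=\Pi_{u_j,v_j}\big(E(x_j)\,\tau^{d_{j-1}-d_j}g_{j-1}\big).$$
We claim that $X_j=\rho_{J_j}(g_j)$ for all $j$. This is clear for $j=0$, so assume it for $j-1$.

A filling of $C_j$ amounts to a strictly decreasing word with letters in $J_j$. We obtain $w^{(j)}$ by attaching this word to $w^{(j-1)}|_{J_j}$, on the left or the right according to the position of $C_j$. Before the bounds in $R_j$ are imposed, our sum is therefore
$$E_{J_j}(x_j)\,\pi_{J_j}(X_{j-1})\qquad\text{or}\qquad\pi_{J_j}(X_{j-1})\,E_{J_j}(x_j).$$
By Lemma~\ref{lem:rho}(a) and the commutativity of $\Lambda$, both products equal
$$\rho_{J_j}\big(E(x_j)\,\tau^{d_{j-1}-d_j}g_{j-1}\big).$$
Imposing the bounds in $R_j$ discards the classes with $\lis>u_j$ or $\lds>v_j$. By Theorem~\ref{thm:support} the result is $\rho_{J_j}(g_j)$, which proves the claim.

The total weight that we want is $\pi_\emptyset(X_r)$. By Lemma~\ref{lem:rho}(a) this is the constant term of $\tau^{d_r}g_r$. Since $\Pi_{u_j,v_j}=\Pi_{u_j,v_j}\Pi_{u,v}$, Theorems~\ref{thm:column} and \ref{thm:row} give
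\begin{equation}\label{eq:product}
\tau^{d_r}g_r=(B^{d_r})^\wedge\,\Pi_{u_r,v_r}(I+x_rA)^\wedge\cdots(B^{d_1-d_2})^\wedge\,\Pi_{u_1,v_1}(I+x_1A)^\wedge(1).
\end{equation}

Now let $\sigma_\lambda\in\Lambda_{u,v}$. If $\lambda_1>u_j$ then $P_j^\wedge\sigma_\lambda=0$. Otherwise $P_j^\wedge\sigma_\lambda=\xi^a\sigma_\lambda$, where $a$ counts the $i\le v$ with $\lambda_i-i<-v_j$. Every such $i$ exceeds $v_j$, so $a\le v-v_j$, with equality exactly when $\lambda'_1\le v_j$. Hence on $\Lambda_{u,v}$ we have
$$P_j^\wedge=\xi^{v-v_j}\,\Pi_{u_j,v_j}+(\text{terms of lower degree in }\xi).$$
So \eqref{eq:product} is the coefficient of $\xi^{\sum_j(v-v_j)}$ in the same expression with each $\Pi_{u_j,v_j}$ replaced by $P_j^\wedge$. An application of \eqref{eq:minor} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $u_j=u$ and $v_j=v$ for all $j$ in Theorem~\ref{thm:local}, so that $P_j=I$. Since every chain lies in some $R_j$, this proves the formula for the numbering of Lemma~\ref{lem:order}. The factors $I+x_jA$ belonging to columns of equal height are adjacent and commute, so it holds for every numbering with weakly decreasing heights.
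\end{proof}

\subsection{At most one 1 in each column}

From now on we allow rational coefficients. Let $U$ be the coefficient of $x$ in $(I+xA)^\wedge$. By the definition of $X^\wedge$ and Theorem~\ref{thm:column},
\begin{equation}\label{eq:U}
U\,\Phi(f_1,\ldots,f_v)=\sum_{i=1}^v\Phi(f_1,\ldots,Af_i,\ldots,f_v)\qquad\text{and}\qquad Ug=\Pi_{u,v}(e_1g).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
The number of fillings in question is the coefficient in $Z_{u,v}(M)$ of the product of the variables of the chosen columns. By Theorem~\ref{thm:main}, \eqref{eq:minor} and Theorem~\ref{thm:row}, it is the constant term of
\begin{equation}\label{eq:W}
\tau^{m_k}U^{n_k}\,\tau^{m_{k-1}-m_k}U^{n_{k-1}}\cdots\tau^{m_1-m_2}U^{n_1}(1).
\end{equation}
We have $e^{tU}=(e^{tA})^\wedge$, since by \eqref{eq:U} both sides satisfy $Y'=UY$ and equal the identity at $t=0$. Using \eqref{eq:minor} again, we see that the exponential generating function of the constant terms of \eqref{eq:W} is the stated determinant. Summing over the choices of columns gives the last assertion.
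\end{proof}

For a rectangle the entries of the determinant can be written out. Binomial coefficients with negative lower index are 0.

\begin{cor}\label{cor:words}
Let $W(n)$ be the number of words of length $n$ with letters in $[1,m]$ that have $\lis\le u$ and $\lds\le v$. Then
$$\sum_{n\ge0}W(n)\frac{t^n}{n!}=\det\Big[\sum_{n\ge0}a_{ij}(n)\frac{t^n}{n!}\Big]_{i,j=1}^v,$$
where
$$a_{ij}(n)=\begin{cases}\displaystyle\binom{m+n-i+j-1}{n-i+j}&\text{if }n<i,\\[3ex]
\displaystyle\sum_{p=0}^{u-1}\binom{n-i}{p}\binom{m+j-1}{p+j}&\text{if }n\ge i.\end{cases}$$
\end{cor}

\begin{proof}
By \eqref{eq:W}, the left side is the value of $\Phi(e^{tA}\phi_{-1},\ldots,e^{tA}\phi_{-v})$ at $1^m$. The kernel of $\theta$ is closed under multiplication by $z$, so $A^n\phi_{-i}=\theta(z^{n-i})$. This is $z^{n-i}$ if $n<i$, and $\sum_{p=0}^{u-1}\binom{n-i}{p}\phi_p$ if $n\ge i$. Now $h_k(1^m)=\binom{m+k-1}{k}$. For $p\ge0$ we have $\langle\phi_{p+1}\rangle_j=\langle\phi_p\rangle_{j+1}-\langle\phi_p\rangle_j$, so induction on $p$ gives
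\begin{equation}\label{eq:eval}
\langle\phi_p\rangle_j(1^m)=\binom{m+j-1}{p+j}\qquad(p\ge0,\ j\ge1).
\end{equation}
Hence $\langle A^n\phi_{-i}\rangle_j(1^m)=a_{ij}(n)$.
\end{proof}

If $u\ge m$, the bound on $\lis$ is vacuous. Vandermonde's identity then reduces the second formula for $a_{ij}(n)$ to the first, and we recover the Toeplitz determinant of \cite{TW}. For an example in which both bounds matter, take $m=3$ and $u=v=2$. The determinant is
$$\det\begin{pmatrix}3te^t+1&(4t+2)e^t+1\\(3t-3)e^t+t+3&(4t-2)e^t+t+3\end{pmatrix}=6e^{2t}-(t^2+4t+5)e^t.$$
So there are $6\cdot2^n-n^2-3n-5$ words of length $n$ on three letters with no subsequence $123$ or $321$. The first values are $1,3,9,25,63$.

\begin{remark}
Setting every $x_j=t$ in Theorem~\ref{thm:main} and interpolating, we can count the 01-fillings with $n$ 1's and bounded ne and sE chains in time polynomial in $|M|,u,v$. Likewise, truncating each $e^{t_iA}$ at degree $n$ and interpolating in $t_1,\ldots,t_k$, we can compute $N(M;n;ne=u,se=v)$ from Theorem~\ref{thm:exp} and \eqref{eq:difference} in polynomial time for every fixed $k$. We do not know whether the latter is possible when $k$ is unbounded.
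\end{remark}

\subsection{Asymptotics}

Assume $u\ge v$, and set $\delta=v(u-v)$. We write $(a^b)$ for the partition with $b$ parts equal to $a$.

\begin{lemma}\label{lem:box}
For $m\ge u$ we have $\sigma_{(u^v)}(1^m)=\PP(u,v,m-u)$.
\end{lemma}

\begin{proof}
By \eqref{eq:eval}, the left side is the $v\times v$ determinant with entries
$$\binom{m+j-1}{u-i+j}=\sum_{l=1}^j\binom{j-1}{j-l}\binom{m}{u-i+l}.$$
Column operations reduce it to $\det\big[\binom{m}{u-i+j}\big]$, which is $s_{(v^u)}(1^m)$ by Fact~\ref{fact:sym}. This counts the semistandard tableaux with $u$ rows, $v$ columns and entries at most $m$. Subtracting $i$ from the entries in row $i$ and rotating by $180^\circ$ turns them into the plane partitions in a $u\times v\times(m-u)$ box.
\end{proof}

\begin{lemma}\label{lem:limit}
For every $g\in\Lambda_{u,v}$,
$$\lim_{n\to\infty}\frac{U^ng}{(n/v)^\delta\,v^n}=c_{u,v}\;g(1^v)\;\sigma_{(u^v)}.$$
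\end{lemma}

\begin{proof}
The matrix $A$ is triangular, with eigenvalues 0 and 1. Let $V=V_0\oplus V_1$ be the decomposition into generalized eigenspaces, so that $V_1$ is spanned by $\phi_0,\ldots,\phi_{u-1}$. Then $\Lambda_{u,v}=\bigwedge^vV$ is the direct sum of the $U$-invariant spaces
$$\textstyle Y_i=\bigwedge^{v-i}V_0\otimes\bigwedge^iV_1\qquad(0\le i\le v),$$
and by \eqref{eq:U} the only eigenvalue of $U$ on $Y_i$ is $i$. So the limit is 0 for $g\in Y_i$ with $i<v$.

The space $Y_v$ has as a basis the $\sigma_\lambda$ with $(v^v)\subseteq\lambda\subseteq(u^v)$. By \eqref{eq:U}, $(U-v)\sigma_\lambda$ is the sum of the $\sigma_\mu$ for which $\mu\subseteq(u^v)$ is obtained from $\lambda$ by adding a box. Hence $(U-v)^{\delta+1}=0$ on $Y_v$, and $(U-v)^\delta$ kills every basis element other than $\sigma_{(v^v)}$. It sends $\sigma_{(v^v)}$ to $\sigma_{(u^v)}$ times the number of standard tableaux of the $v\times(u-v)$ rectangle, which is $\delta!\,c_{u,v}$ by the hook length formula. Expanding $U^n=(v+(U-v))^n$, we find that the limit is $c_{u,v}\sigma_{(u^v)}$ for $g=\sigma_{(v^v)}$, and is 0 for the other basis elements of $Y_v$.

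It remains to compare this with $g(1^v)$. A word on $v$ letters has $\lis\le v$ and $\lds\le v$. So by Theorem~\ref{thm:support} and Lemma~\ref{lem:rho}(a), $\sigma_\lambda(1^v)=0$ unless $\lambda\subseteq(v^v)$. In particular $\Pi_{u,v}$ does not change values at $1^v$, and \eqref{eq:U} gives $(Ug)(1^v)=v\cdot g(1^v)$. Since $U-v$ is invertible on $Y_i$ for $i<v$, it follows that $g(1^v)=0$ on these spaces. On $Y_v$, the value at $1^v$ is 0 for every basis element other than $\sigma_{(v^v)}$, and $\sigma_{(v^v)}(1^v)=1$ by the case $u=v=m$ of Lemma~\ref{lem:box}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymp}]
Divide \eqref{eq:W} by $\prod_i(n_i/v)^\delta v^{n_i}$ and apply Lemma~\ref{lem:limit} to each power of $U$. Since $(\tau^ag)(1^v)=g(1^{a+v})$ and $m_{k+1}=v$, the constant term tends to
$$\prod_{i=1}^kc_{u,v}\,\sigma_{(u^v)}\big(1^{m_i-m_{i+1}+v}\big).$$
By hypothesis $m_i-m_{i+1}+v\ge u$, so Lemma~\ref{lem:box} evaluates each factor and shows that it is positive.
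\end{proof}

The case $k=1$, $m_1=u$, in which the bound on $\lis$ is vacuous, is Regev's formula \cite{Reg}. For $k=1$, $m_1=3$ and $u=v=2$ we get $\PP(2,2,1)\,2^n=6\cdot2^n$, in agreement with the example above.

\subsection{Two extensions that fail}

We close by showing that two features of Theorem~\ref{thm:main} cannot be removed. For other limits of this kind, see the last section of \cite{GP}.

\begin{remark}
One cannot replace sE by se in the definition of $Z_{u,v}(M)$ and still have a formula in terms of the column heights. Reflection preserves the heights and interchanges ne and se chains. Such a formula would therefore make their joint distribution symmetric over all 01-fillings with $n$ 1's, contrary to de Mier's example \cite{dM}.
\end{remark}

\begin{remark}
Poznanovi\'c and Yan \cite{PY} extended the invariance for ne chains alone to \emph{almost-moon} polyominoes, in which one row may be out of place. There a sequence of 1's is a chain if each of its rows meets each of its columns inside the polyomino. Already Theorem~\ref{thm:BS} fails for these shapes.

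To see this, let $M_b$ be the $6\times6$ square with the last box of row $b$ removed. Put $\chi(w)=1$ if $\lis(w)\le2$ and $\lds(w)\le3$, and $\chi(w)=0$ otherwise. For a permutation $w$ of $[1,6]$, let $w^-=w_1\cdots w_5$, and let $w\setminus b$ be $w$ with the letter $b$ deleted. The number of fillings of $M_b$ with one 1 in each row and column, no ne chain longer than 2, and no se chain longer than 3 is
$$T_b=\sum_{w_6\ne b}\chi(w^-)\,\chi(w\setminus b).$$
If Theorem~\ref{thm:BS} held for almost-moon polyominoes, inclusion-exclusion over the sets of empty rows would give $T_3=T_4$.

Let $\tilde w$ be $w$ with 3 and 4 interchanged. Substituting $\tilde w$ for $w$ in $T_4$ and then pairing $w$ with $\tilde w$, we get
$$T_3-T_4=\sum\big(\chi(w^-)-\chi(\tilde w^-)\big)\big(\chi(w\setminus3)-\chi(w\setminus4)\big),$$
where the sum is over the $w$ in which 3 precedes 4 and neither is last. In a nonzero term, 3 and 4 are not adjacent, and every forbidden subsequence of $w^-$ or $\tilde w^-$ uses both of them. Let $a$ stand for 1 or 2, and $c$ for 5 or 6. If $\chi(w^-)=0$, then a letter between 3 and 4 must be larger than the last letter of an increasing triple $3,4,c$, or smaller than the first letter of a triple $a,3,4$. This forces $w^-$ to be $364a5$, $3645a$, $c2314$ or $2c314$. If $\chi(\tilde w^-)=0$, then the one letter outside the decreasing subsequence lies between 4 and 3, which forces $w^-$ to be $5364a$ or $c3142$.

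This leaves twelve permutations. The values $\chi(w\setminus3)$ and $\chi(w\setminus4)$ are both 0 for the six that end in 5 or 6, and for $364521$ and $536421$. They are both 1 for the three that end in 2. For $w=364251$ they differ, and so $T_3-T_4=1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BS} J.~S. Bloom and D. Saracino. Strictly increasing and decreasing sequences in subintervals of words and a conjecture of Guo and Poznanovi\'c. arXiv:2204.05259, 2022.

\bibitem{BuSa} A.~S. Buch and M.~J. Samuel. K-theory of minuscule varieties. \emph{J. Reine Angew. Math.}, 719:133--171, 2016.

\bibitem{CDDSY} W.~Y.~C. Chen, E.~Y.~P. Deng, R.~R.~X. Du, R.~P. Stanley, and C.~H. Yan. Crossings and nestings of matchings and partitions. \emph{Trans. Amer. Math. Soc.}, 359:1555--1575, 2007.

\bibitem{CGP} W.~Y.~C. Chen, P.~L. Guo, and S.~X.~M. Pang. Vacillating Hecke tableaux and linked partitions. \emph{Math. Z.}, 281:661--672, 2015.

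\bibitem{dM} A. de Mier. On the symmetry of the distribution of $k$-crossings and $k$-nestings in graphs. \emph{Electron. J. Combin.}, 13:N21, 2006.

\bibitem{FG} S. Fomin and C. Greene. Noncommutative Schur functions and their applications. \emph{Discrete Math.}, 193:179--200, 1998.

\bibitem{Gaetz} C. Gaetz, M. Mastrianni, R. Patrias, H. Peck, C. Robichaux, D. Schwein, and K.~Y. Tam. K-Knuth equivalence for increasing tableaux. \emph{Electron. J. Combin.}, 23:P1.40, 2016.

\bibitem{Ges} I.~M. Gessel. Symmetric functions and P-recursiveness. \emph{J. Combin. Theory Ser. A}, 53:257--285, 1990.

\bibitem{GL} T. Guo and G. Li. Hecke growth diagrams, and maximal increasing and decreasing sequences in fillings of stack polyominoes. arXiv:2408.16211, 2024.

\bibitem{GP} T. Guo and S. Poznanovi\'c. Hecke insertion and maximal increasing and decreasing sequences in fillings of stack polyominoes. \emph{J. Combin. Theory Ser. A}, 176:105304, 2020.

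\bibitem{Jon} J. Jonsson. Generalized triangulations and diagonal-free subsets of stack polyominoes. \emph{J. Combin. Theory Ser. A}, 112:117--142, 2005.

\bibitem{JW} J. Jonsson and V. Welker. A spherical initial ideal for Pfaffians. \emph{Illinois J. Math.}, 51:1397--1407, 2007.

\bibitem{Kra} C. Krattenthaler. Growth diagrams, and increasing and decreasing chains in fillings of Ferrers shapes. \emph{Adv. in Appl. Math.}, 37:404--431, 2006.

\bibitem{LN} A. Lascoux and H. Naruse. Finite sum Cauchy identity for dual Grothendieck polynomials. \emph{Proc. Japan Acad. Ser. A}, 90:87--91, 2014.

\bibitem{Mac} I.~G. Macdonald. \emph{Symmetric Functions and Hall Polynomials}. Oxford University Press, second edition, 1995.

\bibitem{ORV} G. Olshanski, A. Regev, and A. Vershik. Frobenius--Schur functions, with an appendix by V. Ivanov. arXiv:math/0110077, 2001.

\bibitem{PY} S. Poznanovi\'c and C.~H. Yan. Maximal increasing sequences in fillings of almost-moon polyominoes. \emph{Adv. in Appl. Math.}, 66:1--21, 2015.

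\bibitem{Reg} A. Regev. Asymptotics of the number of $k$-words with an $\ell$-descent. \emph{Electron. J. Combin.}, 5:R15, 1998.

\bibitem{Rubey} M. Rubey. Increasing and decreasing sequences in fillings of moon polyominoes. \emph{Adv. in Appl. Math.}, 47:57--87, 2011.

\bibitem{TY} H. Thomas and A. Yong. Longest increasing subsequences, Plancherel-type measure and the Hecke insertion algorithm. \emph{Adv. in Appl. Math.}, 46:610--642, 2011.

\bibitem{TW} C.~A. Tracy and H. Widom. On the distributions of the lengths of the longest monotone subsequences in random words. \emph{Probab. Theory Related Fields}, 119:350--380, 2001.

\end{thebibliography}
\end{document}
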